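\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Iscr}{\mathcal I}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Incidence between arbitrary strata]{Incidence between arbitrary strata of the Hilbert scheme of points on $\PP^2$}
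\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hilbert functions divide the Hilbert scheme of points in the plane into strata. Guerimand and De Naeghel--Van den Bergh determined when one stratum lies in the closure of another, provided that the two Hilbert functions are consecutive.

We treat arbitrary pairs, in any characteristic. We describe the closure of every stratum in terms of finite length modules with a nilpotent endomorphism. We deduce that, once the difference of the two Hilbert functions is fixed up to a shift, incidence is governed by finitely many linear inequalities in the Betti numbers. We give these inequalities explicitly whenever the Hilbert functions differ by at most one in each degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
Let $k$ be an algebraically closed field, of any characteristic, and put $A=k[x,y,z]$. All modules are graded, and $\Hom$ and $\Ext$ are taken in degree zero. We do not distinguish between a function on $\ZZ$ and its generating series in $t$.

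A point $X\in\Hilb_n(\PP^2)$ has an ideal sheaf $\Iscr_X$ and a saturated ideal $I_X\subset A$. The points for which $A/I_X$ has a given Hilbert function $\varphi$ form an irreducible stratum $H_\varphi$ \cite{Go}. The first difference $s_\varphi$ of $\varphi$ is the Castelnuovo function, usually drawn as a diagram of unit squares. For generic $X\in H_\varphi$ there is a resolution
\begin{equation}\label{res}
0\to E_1=\bigoplus_iA(-i)^{b_i}\xrightarrow{\ M\ }E_0=\bigoplus_iA(-i)^{a_i}\to I_X\to0,\qquad a_ib_i=0.
\end{equation}
The \emph{generic Betti numbers} $a_i,b_i$ are read off from the diagram, since
\[
c_l:=\sum_{i\le l}(a_i-b_i)=1+s_\varphi(l-1)-s_\varphi(l)\qquad(l\ge0).
\]

The \emph{incidence problem} asks when $H_\varphi\subset\overline{H_\psi}$; see \cite{BH,Gu,DV}. Semi-continuity forces $\varphi\le\psi$. Guerimand \cite{Gu} considered two more necessary conditions. The \emph{dimension condition} is $\dim H_\varphi<\dim H_\psi$. The \emph{tangent condition} requires the generic value of each $h^0(\Iscr_X\otimes\mathcal T_{\PP^2}(m))$ to be at least as large on $H_\varphi$ as on $H_\psi$. A pair $\varphi<\psi$ has \emph{length zero} if no Hilbert function lies strictly between them. In that case the two diagrams differ by a minimal move of one square, and $\psi-\varphi=t^u+\dots+t^v$. Completing a result of Guerimand, De Naeghel and Van den Bergh proved the following.

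\begin{theorem}[{\cite[Theorem 1.5]{DV}}]\label{old}
In characteristic zero, a pair of length zero satisfies $H_\varphi\subset\overline{H_\psi}$ exactly when it satisfies the dimension and tangent conditions.
\end{theorem}

This statement fails for general pairs, and we know of no criterion in the literature which covers them. The related question of which ideals are limits of saturated ideals is studied in \cite{Ma,JM}, where necessary conditions are given and small cases are settled.

Our first result needs no hypothesis on the pair, and it applies to every point of $H_\varphi$. Let $\theta_X\in\Ext^2_A(H^1_*(\Iscr_X),I_X)$ be the class of
\[
0\to I_X\to A\to H^0_*(\Oscr_X)\to H^1_*(\Iscr_X)\to0.
\]
If $T$ is an $A$-module of finite length with a nilpotent endomorphism $\tau$, we put $F=\ker\tau$ and $G=\coker\tau$. We let $\omega_T\in\Ext^2_A(G,F)$ be the class of
\[
0\to F\to T\xrightarrow{\ \tau\ }T\to G\to0.
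\]

\begin{theorem}\label{main}
Let $\varphi<\psi$ be arbitrary and let $X\in H_\varphi$. Then $X\in\overline{H_\psi}$ if and only if there are a pair $(T,\tau)$ for which $F$ has Hilbert function $\psi-\varphi$, a surjection $\lambda:I_X\to F$ and an injection $\delta:G\to H^1_*(\Iscr_X)$ such that
\[
\lambda\,\theta_X\,\delta=\omega_T.
\]
\end{theorem}

We deduce that a numerical criterion exists for every shape of $\psi-\varphi$.

\begin{theorem}\label{linear}
Fix $0\ne f\in\NN[t]$. Consider all pairs, of all degrees $n$, such that $\psi-\varphi=t^df$ for some $d$. For $g\in\NN[t]$ with $g\le f$ put
\[
\alpha_g=\sum_ig_i(a_{d+i}-b_{d+i}),\qquad\beta_g=\sum_ig_i(b_{d+i+3}-a_{d+i+3}).
\]
There is a constant $\kappa$, depending only on $f$ and $k$, such that whether $H_\varphi\subset\overline{H_\psi}$ is determined by the numbers $\alpha_g,\beta_g$ truncated to $[-\kappa,\kappa]$. In particular there is a finite list of systems of linear inequalities in the $\alpha_g,\beta_g$, independent of $n$ and $d$, such that $H_\varphi\subset\overline{H_\psi}$ if and only if one of these systems holds.
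\end{theorem}

In Theorem \ref{old} the dimension condition is a lower bound for $\alpha_f+\beta_f$, and the tangent condition says that $\alpha_1$ and $\beta_{t^{v-u}}$ are positive \cite[\S3]{DV}.

We make the criterion explicit when $\psi-\varphi=\sum_{m\in S}t^m$ for a finite set $S$. Thus any number of squares may move, over any distances, as long as their paths do not overlap. A \emph{subdivision} of $S$ is a sequence of distinct integer intervals $[U_1,V_1],\dots,[U_\nu,V_\nu]$, called \emph{pieces}, which have union $S$ and satisfy $V_j\le U_{j+1}$. We require $U_j<V_j$ unless $U_j$ is isolated in $S$. An element which lies in two pieces is a \emph{peak}. Put
\[
u_j=\begin{cases}U_j+1&\text{if $U_j$ is a peak,}\\U_j&\text{otherwise,}\end{cases}
\qquad
v_j=\begin{cases}V_j-1&\text{if $V_j$ is a peak,}\\V_j&\text{otherwise.}\end{cases}
\]
The subdivision is \emph{allowed} if $a_{u_j}>0$ and $b_{v_j+3}>0$ for all $j$. In that case choose pairwise disjoint sets $R_l$, $C_l$, $P_j$ with
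\[
|R_l|=a_l-\#\{j:u_j=l\},\qquad|C_l|=b_l-\#\{j:v_j+3=l\},\qquad|P_j|=2.
\]
Write $R[i,i']=\bigcup_{i\le l\le i'}R_l$, define $C[i,i']$ likewise, and for $j<\nu$ put
\[
Y_j=R[u_{j+1},U_j+2]\cup C[u_{j+1}+1,v_j+3],\quad
Z_j=R[u_{j+1},v_j+2]\cup C[V_{j+1}+1,v_j+3].
\]
The \emph{list} of the subdivision consists of the following sets, for all $j$.
\begin{itemize}
\item[(i)] $|C_l|$ copies of $R[u_j,l]\cup P_j$, for each $l$ with $u_j<l\le V_j$.
\item[(ii)] $|R_l|$ copies of $C[l,v_j+3]\cup P_j$, for each $l$ with $U_j+3\le l<v_j+3$.
\item[(iii)] If $V_j\ge U_j+2$, the set $R[u_j,U_j+2]\cup C[V_j+1,v_j+3]\cup P_j$.
\item[(iv)] If $U_{j+1}\le V_j+1$, the sets $Y_j\cup P_j$ and $Z_j\cup P_{j+1}$. If $U_{j+1}=V_j+2$, the sets $Y_j$, $Z_j$ and $Y_j\cup Z_j$.
\end{itemize}

\begin{theorem}\label{thin}
Assume $\psi-\varphi=\sum_{m\in S}t^m$. Then $H_\varphi\subset\overline{H_\psi}$ if and only if $S$ has an allowed subdivision whose list has a system of distinct representatives. In particular the answer does not depend on $k$.
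\end{theorem}

Hall's marriage theorem turns this into linear inequalities. Here is an instance, which already contains Theorem \ref{old} (see Appendix \ref{appA}).

\begin{corollary}\label{one}
Let $\psi-\varphi=t^u+\dots+t^v$. If $v\ge u+2$, assume that $a_{u+2}=b_{v+1}=0$. Then $H_\varphi\subset\overline{H_\psi}$ if and only if $a_u>0$, $b_{v+3}>0$ and
\begin{equation}\label{ineq}
c_i\ge c_{u-1}-1,\qquad c_{i'}\ge c_{v+3}-1,\qquad c_i+c_{i'}\ge c_{u-1}+c_{v+3}
\end{equation}
for all $i\in[u,v]$ and $i'\in[u+2,v+2]$, the last inequality being strict when $i=i'$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{linear} gives no value for $\kappa$. So for general $f$ we prove that the inequalities exist but do not list them, and we do not show that they are independent of the characteristic. Example \ref{kron} shows that they can depend quadratically on $f$.
\end{remark}

Several ideas come from elsewhere. Deforming a non-saturated subideal of $I_X$ by lifting its resolution is the method of \cite{DV}, as is the use of truncated point modules. The first order deformations used there correspond to $\tau=0$, which does not suffice in general (Example \ref{ex}). Constructing a family from a second syzygy over a discrete valuation ring follows the work of Hartshorne, Martin-Deschamps and Perrin on space curves \cite{HMP}. Theorem \ref{main} resembles the Riedtmann--Zwara description of degenerations of modules \cite{Zw}. For Theorem \ref{linear} we use a theorem of Derksen and Makam \cite{DM} and the point of view of general presentations \cite{DF,Fe}.

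\section{Outline of the proofs of the main theorems}
\subsection{Generic matrices}\label{generic}
From now on $\varphi<\psi$ are fixed, $f=\psi-\varphi$, and $S$ is the support of $f$.

Two points of $H_\varphi$ have resolutions, perhaps not minimal, with the same free modules. By the Hilbert--Burch theorem the matrices of such resolutions form an open subset of a vector space. Hence the irreducibility of $H_\varphi$ and the generic resolution \eqref{res} are valid in any characteristic. Moreover a dense open subset of $\Hom(E_1,E_0)$ maps dominantly to $H_\varphi$.

The rows $r$ and the columns $s$ of $M$ carry the degrees of the corresponding generators of $E_0$ and $E_1$. Since $a_ib_i=0$, \emph{no row has the same degree as a column}. Thus $M_{rs}=0$ unless $\deg r<\deg s$. Two matrices are \emph{equivalent} if they lie in one orbit of $\mathcal G=\Aut E_0\times\Aut E_1$.

\subsection{Five conditions}
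The first three conditions make sense for every pair.
\begin{condition}
$H_\varphi\subset\overline{H_\psi}$.
\end{condition}
\begin{condition}
Every $X\in H_\varphi$ admits data $(T,\tau,\lambda,\delta)$ as in Theorem \ref{main}.
\end{condition}
In \S\ref{BC} we express the existence of these data as a property of $M$, which we call admissibility.
\begin{condition}
The admissible matrices are dense in $\Hom(E_1,E_0)$.
\end{condition}
The last two conditions are only considered when $f=\sum_{m\in S}t^m$.
\begin{condition}
For some allowed subdivision, a generic matrix is equivalent to one in normal form (see \S\ref{normal}).
\end{condition}
\begin{condition}
The list of some allowed subdivision has a system of distinct representatives.
\end{condition}

We prove $A\Leftrightarrow B\Leftrightarrow C$ for all pairs. Theorem \ref{linear} then follows because Condition C is preserved when suitable vectors are added to the Betti numbers. For Theorem \ref{thin} we prove $C\Leftrightarrow D\Leftrightarrow E$. The first equivalence rests on a description of the modules $T$. The second is the computation of the rank of a Jacobian matrix.

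\section{The equivalence $A\Leftrightarrow B$}
We prove Theorem \ref{main}, which contains this equivalence. Put $\Lambda=k[[\tau]]$, $K=k((\tau))$, $A_\Lambda=\Lambda[x,y,z]$ and $I=I_X$. A pair $(T,\tau)$ is the same thing as a graded $A_\Lambda$-module of finite length.

A surjection $\lambda$ and an injection $\delta$ correspond to an ideal $J=\ker\lambda\subset I$ and a module $Q$ with $A/I\subset Q\subset H^0_*(\Oscr_X)$. The class $\lambda\theta_X\delta$ is then represented by
\begin{equation}\label{JQ}
0\to I/J\to A/J\to Q\to Q/(A/I)\to0.
\end{equation}
Signs of extension classes play no role, since $\delta$ may be replaced by $-\delta$.

\subsection{From a family to a module}
Assume $X\in\overline{H_\psi}$. Choose a flat family $\mathcal X\subset\PP^2_\Lambda$ with special fibre $X$ whose generic fibre has Hilbert function $\psi$. In each degree $H^0_*(\Oscr_{\mathcal X})$ is free of rank $n$ over $\Lambda$, and its reduction modulo $\tau$ is $H^0_*(\Oscr_X)$. Let $\mathcal A$ be the image of $A_\Lambda$ in this module and put
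\[
\mathcal Q=(\mathcal A\otimes_\Lambda K)\cap H^0_*(\Oscr_{\mathcal X}),\qquad T=\mathcal Q/\mathcal A.
\]
Both $\mathcal A_m$ and $\mathcal Q_m$ are free of rank $\psi(m)$, and they coincide for $m<0$ and for $m\gg0$. Hence $T$ has finite length.

We have $\mathcal A/\tau\mathcal A=A/J$ for an ideal $J\subset I$, and $I/J$ has Hilbert function $f$. Since $H^0_*(\Oscr_{\mathcal X})/\mathcal Q$ has no $\tau$-torsion, $Q=\mathcal Q/\tau\mathcal Q$ embeds in $H^0_*(\Oscr_X)$. The cone of multiplication by $\tau$ on the complex $[\mathcal A\to\mathcal Q]$ maps quasi-isomorphically onto both $[A/J\to Q]$ and $[T\xrightarrow{\tau}T]$. This identifies the class of \eqref{JQ} with $\omega_T$.

\subsection{From a module to a family}
Conversely, let the data be given, and let $L_\bullet$ be a resolution of $T$ by finitely generated free $A_\Lambda$-modules. A bar denotes reduction modulo $\tau$. The complex $\bar L_\bullet$ is quasi-isomorphic to $[T\xrightarrow{\tau}T]$, and hence by hypothesis to $[A/J\to Q]$. As it consists of free modules, there is a quasi-isomorphism of complexes $\bar L_\bullet\to[J\to A\to Q]$, with $Q$ in homological degree zero.

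Put $N=\coker(L_3\to L_2)=\ker(L_1\to L_0)$. Since $\bar L_\bullet$ has no homology in degrees $\ge2$, we obtain a quasi-isomorphism
\[
[\bar N\to\bar L_1\to\bar L_0]\longrightarrow[J\to A\to Q].
\]
After adding a contractible free complex to $L_\bullet$ in degrees $2$ and $1$, we may assume that $\bar N\to J$ is onto. Let $E$ be its kernel. The mapping cone is exact, so we get an exact sequence
\[
0\to E\to\bar L_1\to\bar L_0\oplus A\to Q\to0.
\]
The finitely generated module $Q\subset H^0_*(\Oscr_X)$ has positive depth, and hence projective dimension at most two. Therefore $E$ is free.

We may thus lift the inclusion $E\to\bar N$ to a map $E\otimes\Lambda\to N$. In each degree this is a split injection of finite free $\Lambda$-modules. Its cokernel $\mathcal J$ is therefore flat over $\Lambda$, and $\bar{\mathcal J}=J$.

Since $T$ has finite length, $N$ defines a vector bundle on $\PP^2_\Lambda$, of rank $\operatorname{rk}E+1$. The maximal minors of $E\otimes\Lambda\to N$ give a map from the sheaf $\tilde{\mathcal J}$ to a line bundle. By Hilbert--Burch, on the special fibre this map is the inclusion $\Iscr_X\to\Oscr_{\PP^2}$. Hence the line bundle is trivial, and the map is injective with flat cokernel. So $\tilde{\mathcal J}$ is the ideal sheaf of a flat family $\mathcal X$ with special fibre $X$.

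Finally $T\otimes_\Lambda K=0$, so $N\otimes_\Lambda K$ is free and $\mathcal J\otimes_\Lambda K$ has projective dimension at most one. It is therefore the saturated ideal of the generic fibre of $\mathcal X$. Its Hilbert function is that of $J$, so the generic fibre lies in $H_\psi$. This proves Theorem \ref{main}.\qed

\section{The equivalence $B\Leftrightarrow C$}\label{BC}
For $G$ of finite length and $N$ finitely generated, Serre duality gives a natural perfect pairing $\langle\ ,\ \rangle$ between $\Ext^2_A(G,N)$ and $\Ext^1_A(N,G(-3))$. Let $G'$ be the $k$-dual of $G(-3)$, and let $E^\vee$ be the $A$-dual of a free module $E$. Then $\Hom(E^\vee,G')$ is dual to $\Hom(E,G(-3))$.

Let $M:E_1\to E_0$ be any map of finitely generated free modules. Suppose that $\lambda:E_0\to F$ and $\mu:E_1^\vee\to G'$ satisfy
\begin{equation}\label{adm1}
\lambda M=0,\qquad\mu M^\vee=0.
\end{equation}
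Given $\eta\in\Ext^1_A(F,G(-3))$, lift $\lambda$ to a map $\lambda_\eta$ from $E_0$ to the middle term of the extension $\eta$. Then $\lambda_\eta M$ takes values in $G(-3)$, and by \eqref{adm1} the scalar $\langle\mu,\lambda_\eta M\rangle$ is independent of the lift. We call $M$ \emph{admissible} if there are a pair $(T,\tau)$ for which $F$ has Hilbert function $f$, and surjections $\lambda,\mu$ satisfying \eqref{adm1} and
\begin{equation}\label{adm2}
\langle\mu,\lambda_\eta M\rangle=\langle\omega_T,\eta\rangle\qquad\text{for all }\eta\in\Ext^1_A(F,G(-3)).
\end{equation}

\begin{proposition}\label{matrix}
Let $0\to E_1\xrightarrow{M}E_0\to I_X\to0$ be a free resolution, with $X\in H_\varphi$. Then $X\in\overline{H_\psi}$ if and only if $M$ is admissible.
\end{proposition}
\begin{proof}
A general linear form acts bijectively on $H^0_*(\Oscr_X)$ and nilpotently on $G$, so all the groups $\Ext^i_A(G,H^0_*(\Oscr_X))$ vanish. Also $\Ext^i_A(G,A)=0$ for $i\le2$. Hence $\delta\mapsto\theta_X\delta$ is an isomorphism
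\[
\Hom(G,H^1_*(\Iscr_X))\cong\Ext^2_A(G,I_X)=\Ext^1_A(I_X,G(-3))^*=\{\mu:\mu M^\vee=0\}.
\]
It is natural in $G$. So $\delta$ kills a submodule $G_0$ exactly when the composite $E_1^\vee\to G'\to G_0'$ is zero. Thus $\delta$ is injective if and only if $\mu$ is surjective. Finally $\lambda_\eta M$ represents $\eta\lambda\in\Ext^1_A(I_X,G(-3))$, so that
\[
\langle\lambda\theta_X\delta,\eta\rangle=\langle\theta_X\delta,\eta\lambda\rangle=\langle\mu,\lambda_\eta M\rangle.
\]
Now apply Theorem \ref{main}.
\end{proof}
Together with \S\ref{generic} this shows that Conditions A, B and C are equivalent.

\section{Translation of Condition C into linear inequalities}
In this section we prove Theorem \ref{linear}. The map $\lambda$ vanishes on the generators whose degree is not in $S$, and $\lambda_\eta$ may be chosen to do the same. Likewise $\mu$ only involves the columns with degree in $S+3$. Hence admissibility only depends on the submatrix of $M$ whose rows and columns have degrees in $S\cup(S+3)$. It is also unchanged if $f$ and $M$ are shifted together. So we take $d=0$ and study Condition C for arbitrary vectors $\gamma=(a_i,b_i)_{i\in S\cup(S+3)}$ of non-negative integers. In this section we do not require $a_ib_i=0$. We call $\gamma$ the \emph{size} of $M$.

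\subsection{Types}
The \emph{type} of $(T,\tau)$ consists of two sets: the Hilbert functions of the quotient modules of $F$, and those of the submodules of $G$. There are finitely many types. Since $\Hom(E_1,E_0)$ is irreducible, Condition C holds if and only if, for some type, the matrices which are admissible by means of a pair of that type are dense.

Fix a type, and let $\mathcal E$ be the set of sizes for which this happens. Let $\ell_1,\dots,\ell_q$ be the following linear forms in $\gamma$: the coordinates, the $\alpha_g$ for $g$ in the first set of the type, and the $\beta_g$ for $g$ in the second set.

\begin{lemma}\label{below}
The forms $\ell_i$ are bounded below on $\mathcal E$.
\end{lemma}
\begin{proof}
Let $\gamma\in\mathcal E$ and let $g$ be in the first set. For a dense set of $M$ there is a surjection $\lambda_0$ from $E_0$ to a module with Hilbert function $g$ such that $\lambda_0M=0$. The module structures on a fixed graded vector space depend on at most $3\sum g_ig_{i+1}$ parameters, and $\lambda_0$ depends on $\sum a_ig_i$ parameters. As $\lambda_0$ is onto, the equation $\lambda_0M=0$ imposes $\sum b_ig_i$ independent linear conditions on $M$. Hence $\alpha_g\ge-3\sum g_ig_{i+1}$. For $\beta_g$ apply the same argument to $M^\vee$ and $G'$.
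\end{proof}

\subsection{Adding rows and columns}
We use the following result. Let $U,W$ be vector spaces of the same dimension and let $\mathcal L\subset\Hom_k(U,W)$ be a subspace. Assume that $\dim\mathcal LU_0\ge\dim U_0$ for all subspaces $U_0\subset U$. Then $\mathcal L\otimes\operatorname{Mat}_N(k)$ contains an isomorphism $U^N\to W^N$ for \emph{every} $N\ge\dim U$. This is \cite[Theorem 1.8]{DM}, combined with the semistability criterion of \cite{Ki}. The next lemma is a variant of Fei's theorem on tropical $F$-polynomials \cite{Fe}.

\begin{lemma}\label{onto}
Assume $\ell_i(\gamma)\ge0$ for all $i$. There is an $N_0$ such that, for every $N\ge N_0$ and every pair of the given type, a generic matrix $M':E_1'\to E_0'$ of size $N\gamma$ induces surjections
\[
\Hom(E_0',F)\to\Hom(E_1',F),\qquad\Hom(E_1'^\vee,G')\to\Hom(E_0'^\vee,G').
\]
\end{lemma}
\begin{proof}
Both conditions are open, and by duality it suffices to treat the first. Take $E_0,E_1$ of size $\gamma$ and put $U=\Hom(E_0,F)$, $W=\Hom(E_1,F)$. Let $\mathcal L$ consist of the maps $U\to W$ induced by $\Hom(E_1,E_0)$.

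For $U_0\subset U$ let $F_0\subset F$ be the sum of the images of the elements of $U_0$. Then $U_0\subset\Hom(E_0,F_0)$. Since $E_0\otimes U_0\to F_0$ is onto and $E_1$ is free, $\mathcal LU_0=\Hom(E_1,F_0)$. If $g$ is the Hilbert function of $F/F_0$, it follows that
\[
\operatorname{codim}\mathcal LU_0=\sum b_ig_i\le\sum a_ig_i\le\operatorname{codim}U_0.
\]
In particular $\dim W\le\dim U$. Choose $W_1$ of dimension $\dim U-\dim W$ and apply the quoted result to $\mathcal L\oplus\Hom_k(U,W_1)$. The bound $\dim U=\sum a_if_i$ does not depend on the pair.
\end{proof}

\begin{lemma}\label{add}
With $\gamma$ and $N_0$ as in Lemma \ref{onto}, we have $\mathcal E+N\gamma\subset\mathcal E$ for $N\ge N_0$.
\end{lemma}
\begin{proof}
Fix a size in $\mathcal E$. Let $M:E_1\to E_0$ have this size and be admissible by means of data $(T,\tau,\lambda,\mu)$ of the given type. Let $M'$ be as in Lemma \ref{onto}, and take any $P:E_1'\to E_0$ and $Q:E_1\to E_0'$.

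The map $\lambda P$ factors through $M'$, and $\lambda$ is onto. So we can write $P=P_0+gM'$ with $\lambda P_0=0$. Dually $Q=Q_0+M'h$ with $\mu Q_0^\vee=0$. For $\epsilon\in k$ consider
\[
\begin{pmatrix}1&\epsilon g\\0&1\end{pmatrix}
\begin{pmatrix}M&\epsilon P_0\\\epsilon Q_0&M'\end{pmatrix}
\begin{pmatrix}1&0\\\epsilon h&1\end{pmatrix}
=\begin{pmatrix}M+\epsilon^2(gQ_0+Ph)&\epsilon P\\\epsilon Q&M'\end{pmatrix}.
\]
The middle factor is admissible by means of $(\lambda,0)$ and $(\mu,0)$. Hence the product is admissible, with the same type.

Suppose that a polynomial $\Phi\ne0$ vanishes on all matrices of the larger size which are admissible with this type. Let $\Phi_e$ be its component of lowest degree $e$ in the off-diagonal blocks. Evaluating $\Phi$ on the product and taking the coefficient of $\epsilon^e$ gives $\Phi_e(M,M',P,Q)=0$. This holds for a dense set of pairs $(M,M')$ and for all $P,Q$, which is a contradiction.
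\end{proof}

\subsection{Combining everything}
We claim that, for large $\kappa$, membership in $\mathcal E$ only depends on the values of the $\ell_i$ truncated to $[-\kappa,\kappa]$. If not, there are $x_\kappa\in\mathcal E$ and $y_\kappa\notin\mathcal E$ with the same truncated values, for arbitrarily large $\kappa$. By Lemma \ref{below} we may pass to a subsequence and find a set of indices $\mathcal B$ with the following property. For $i\in\mathcal B$ the number $\ell_i(x_\kappa)=\ell_i(y_\kappa)$ is constant, and for $i\notin\mathcal B$ we have $\ell_i(y_\kappa)\to+\infty$.

By Gordan's lemma the monoid of lattice points in the cone
\[
\{\ell_i=0\text{ for }i\in\mathcal B,\quad\ell_i\ge0\text{ for }i\notin\mathcal B\}
\]
has finitely many generators $\gamma_h$. Choose one $N_0$ which works for all of them, and let $x$ be the first of the $x_\kappa$. For large $\kappa$ the vector $y_\kappa-x-N_0\sum\gamma_h$ lies in the monoid. Thus $y_\kappa=x+\sum N_h\gamma_h$ with all $N_h\ge N_0$. Lemma \ref{add} gives $y_\kappa\in\mathcal E$, and this contradiction proves the claim.

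Take $\kappa$ large enough for all types. For generic Betti numbers the truncations of $a_i$ and $b_i$ are determined by that of $a_i-b_i$. This difference equals $\alpha_{t^i}$ if $i\in S$ and $-\beta_{t^{i-3}}$ if $i\in S+3$. Theorem \ref{linear} follows.\qed

\section{The equivalence $C\Leftrightarrow D$}
In this section and the next, $f=\sum_{m\in S}t^m$, and $E_0,E_1$ are again as in \eqref{res}. We call $m$ an \emph{edge} if $m,m+1\in S$, and we regard $m$ and $m+1$ as its endpoints. We call $m$ \emph{inner} if $m-1,m+1\in S$. An inner $m\notin S$ is a \emph{gap}. All our constructions are symmetric under reversing $S$ and transposing $M$.

\subsection{The modules $T$}\label{modules}
We represent points of $\PP^2$ by non-zero vectors in $k^3=A_1^*$. We have $T_m=\Lambda/(\tau^{e_m})$, with $e_m>0$ exactly for $m\in S$. The action of $x,y,z$ from $T_m$ to $T_{m+1}$ is given by a vector $w_m\in\Lambda^3$, where $w_m=0$ if $m$ is not an edge. Such vectors define a module if and only if $\tau^{e_{m+1}}$ divides $\tau^{e_m}w_m$ and $w_{m-1}\wedge w_m$ for all $m$. Put
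\begin{equation}\label{pq}
p_m=(\tau^{e_m-e_{m+1}}w_m)|_{\tau=0},\quad q_m=w_m|_{\tau=0},\quad
\omega_m=(\tau^{-e_{m+1}}w_{m-1}\wedge w_m)|_{\tau=0}.
\end{equation}
In the bases $\tau^{e_m-1}\in F_m$ and $1\in G_m$, the vectors $p_m$ and $q_m$ give the actions on $F$ and $G$.

We compute $\Ext_A(N,N')$ with the Koszul complex $\Hom_k(\bigwedge^\bullet A_1\otimes N,N')$. The section $1\mapsto1$ of $T\to G$ has coboundary $(w_m-q_m)_m$. Dividing by $\tau$ and taking the coboundary again gives $\pm(\tau^{-1}w_{m-1}\wedge w_m)_m$. So, up to sign, $\omega_T$ is the class of $(\omega_m)$, where $\omega_m$ is the component from $G_{m-1}$ to $F_{m+1}$.

A class in $\Ext^1_A(F,G(-3))$ is given by vectors $\eta_m\in k^3$, which describe the action from $F_{m+1}$ to $G_{m-1}$ and are zero unless $m$ is inner. The cocycle condition is
\begin{equation}\label{cocycle}
\eta_m\wedge q_{m-1}+p_{m+1}\wedge\eta_{m+1}=0\qquad\text{for all edges }m.
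\end{equation}
With a suitable identification $\bigwedge^3k^3=k$ we have $\langle\omega_T,\eta\rangle=\sum\omega_m\wedge\eta_m$. For $m$ inner, let $\eta(m,\xi)$ be the cochain whose only non-zero component is $\eta_m=\xi$. It is a cocycle if $\xi\wedge q_{m-1}=\xi\wedge p_m=0$.

Call an edge $m$ \emph{live} if $(p_m,q_m)\ne(0,0)$, and \emph{dead} otherwise. The \emph{point} of a live edge is the leading coefficient of $w_m$. Both $p_m$ and $q_m$ are multiples of it.

\begin{lemma}\label{live}
\begin{enumerate}
\item If the edges $m-1$ and $m$ are live and have different points, then $q_{m-1}=p_m=0$.
\item Let $m$ be inner. Assume that $m$ is an endpoint of a live edge with point $\xi$, or that $m$ is a gap and $\xi$ is arbitrary. Then $\eta(m,\xi)$ is a cocycle and $\langle\omega_T,\eta(m,\xi)\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{pq} we have $p_{m-1}\wedge p_m=q_{m-1}\wedge q_m=q_{m-1}\wedge p_m=0$. In (1), $q_{m-1}\ne0$ would therefore make the edge $m$ dead. So $q_{m-1}=0$, whence $p_{m-1}\ne0$ and $p_m=0$.

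In the first case of (2), the cocycle condition follows from (1). The equality $\omega_m\wedge\xi=0$ holds because $w_{m-1}\wedge w_m$ has zero wedge product with both of its factors. At a gap, $q_{m-1}$, $p_m$ and $\omega_m$ are all zero.
\end{proof}

The modules $F$ and $G'$ are direct sums of cyclic modules, namely of shifted truncated point modules. Given surjections $\lambda$ and $\mu$, we choose bases of $E_0$ and $E_1^\vee$ such that one basis vector maps to a generator of each summand and all other basis vectors map to zero. The rows and columns which map to generators are called \emph{marked}. So, for $m\in S$, there is a marked row of degree $m$ if $p_{m-1}=0$, and a marked column of degree $m+3$ if $q_m=0$.

Let $r(l)$ be the marked row of largest degree $\le l$, and let $s(l)$ be the marked column of smallest degree $\ge l$. For inner $m$ put
\[
N_m=M_{r(m+1),\,s(m+2)},
\]
which is a form of positive degree. The equations \eqref{adm1} become
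\begin{equation}\label{lin}
M_{r(l),s}(p_{l-1})=0\quad(\deg s=l\in S),\qquad M_{r,s(l)}(q_{l-3})=0\quad(\deg r=l\in S+3).
\end{equation}
A cocycle $\eta=\eta(m,\xi)$ connects the summand containing $F_{m+1}$ to the summand containing $G_{m-1}$. From the generator of the first to the socle of the second, all the actions are non-zero multiples of $\xi$. Hence
\begin{equation}\label{eval}
\langle\mu,\lambda_\eta M\rangle=N_m(\xi)\quad\text{up to a non-zero factor.}
\end{equation}
If $q_{m-1}=p_m=0$, then $N_m$ is linear and the factor does not depend on $\xi$.

\subsection{Normal forms}\label{normal}
Fix an allowed subdivision. The intervals $[u_j,V_j]$ partition $S$, and so do the intervals $[U_j,v_j]$. The definitions give $u_{j+1}\ge v_{j-1}+3$, and equality would produce a row and a column of the same degree. Hence
\begin{equation}\label{far}
u_{j+1}>v_{j-1}+3.
\end{equation}
In particular two peaks are never consecutive. We say that the pieces $j$ and $j+1$ \emph{touch} if $U_{j+1}\le V_j+1$. An edge which lies in no piece is a \emph{cut}.

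A \emph{marking} consists of rows with distinct degrees in $S$, including all the $u_j$, and columns with distinct degrees in $S+3$, including all the $v_j+3$. It defines $r(l)$, $s(l)$ and $N_m$ as above. We say that $M$ is \emph{adapted} to the marking if there are points $\xi_1,\dots,\xi_\nu$, different for touching pieces, such that:
\begin{itemize}
\item[(a)] $M_{r(l),s}(\xi_j)=0$ for each column $s$ of degree $l\in[u_j,V_j]$;
\item[(b)] $M_{r,s(l)}(\xi_j)=0$ for each row $r$ of degree $l\in[U_j+3,v_j+3]$;
\item[(c)] $N_m(\xi_j)=0$ for each inner $m\in[U_j,V_j]$, and $N_m=0$ for each gap $m$.
\end{itemize}
A matrix is in \emph{normal form} if it is adapted to a \emph{minimal} marking, that is, one consisting only of rows $r_j$ of degree $u_j$ and columns $s_j$ of degree $v_j+3$.

\subsection{The implication $C\Rightarrow D$}
There are finitely many subdivisions, so the implication follows from the next two lemmas.

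\begin{lemma}\label{adapt}
Every admissible matrix is equivalent to one which is adapted to a marking of an allowed subdivision.
\end{lemma}
\begin{proof}
We use the bases and marks of \S\ref{modules}. By Lemma \ref{live}(2), \eqref{adm2} and \eqref{eval}, the form $N_m$ is zero if $m$ is a gap, and it vanishes at the point of every live edge with endpoint $m$. Since no row has the degree of a column, we also have
\begin{equation}\label{star}
q_m\ne0\quad\text{or}\quad p_{m+2}\ne0\qquad\text{whenever }m,m+3\in S.
\end{equation}

We now assign points to dead edges. A dead edge between two live edges with different points receives no point; it will be a cut. Any other dead edge with a live neighbour receives the point of that neighbour. A dead edge without live neighbours has at most one neighbour by \eqref{star}, and hence at most one inner endpoint $m$. It receives a zero of $N_m$, or an arbitrary point if there is no such $m$.

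We claim that $N_m$ vanishes at the point of every edge with inner endpoint $m$. Up to symmetry, the only case not yet covered is that of the edge $m-1$, when the edges $m-1$ and $m$ are dead and the edge $m-2$ is live. Then \eqref{star} gives $q_{m-2}\ne0$. There is a marked row of degree $m+1$, so $s(m+1)=s(m+2)$, and the second equation of \eqref{lin} for this row reads $N_m(q_{m-2})=0$. This proves the claim.

Take as pieces the isolated elements of $S$ and the maximal strings of consecutive edges with the same point $\xi_j$. Touching pieces have different points. At a peak $m$ the two edges are both live or both dead, so $q_{m-1}=p_m=0$ by Lemma \ref{live}(1). Hence there are marked rows of all degrees $u_j$ and marked columns of all degrees $v_j+3$, and the subdivision is allowed. Conditions (a) and (b) are \eqref{lin}, and (c) has just been proved.
\end{proof}

\begin{lemma}\label{unmark}
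A matrix adapted to a marking is a limit of matrices equivalent to normal forms for the same subdivision.
\end{lemma}
\begin{proof}
By induction and symmetry it suffices to remove the mark from one row $r'$ of degree $l$, where $u_j<l\le V_j$. Let $r$ be the preceding marked row. We call the conditions (a)--(c) \emph{old} or \emph{new} according as $r'$ is marked or not. Let $\mathcal K$ be the set of columns $s$ of degree $>l$ for which $M_{rs}(\xi_j)=0$ is a new condition. Then
\begin{equation}\label{K}
M_{r's}(\xi_j)=0\qquad(s\in\mathcal K).
\end{equation}
Indeed, if the new condition comes from (a), or from (c) with $m+1\ge l$, then \eqref{K} is the corresponding old condition. Otherwise $l-2\ge U_j$ and $s=s(l+1)$, and \eqref{K} is the old condition (c) for $m=l-1$.

Choose a linear form $\zeta$ with $\zeta(\xi_j)=1$, and with $\zeta(\xi_{j-1})=0$ if the pieces $j-1$ and $j$ touch. Define $M^\epsilon$ by subtracting $\epsilon M_{rs}(\xi_j)\zeta^{\deg s-l}$ from $M_{r's}$ for all $s\in\mathcal K$. Thus $M^0=M$. For $\epsilon\ne0$, add $\epsilon^{-1}\zeta^{l-\deg r}$ times row $r'$ of $M^\epsilon$ to its row $r$. We check that the result satisfies the new conditions. Only the rows $r$ and $r'$ need attention.

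Consider row $r$. The new conditions in columns of degree $<l$ are old ones, and these columns have not changed. For $s\in\mathcal K$ the new entry takes the value $\epsilon^{-1}M_{r's}(\xi_j)=0$ at $\xi_j$. By \eqref{far}, any remaining condition is an old one at the point $\xi_{j-1}$ of a touching piece. It survives because $\zeta(\xi_{j-1})=0$.

In row $r'$ the only possible new condition is (b), in column $s(l)$, and it is also old. If it is taken at $\xi_{j-1}$, then the pieces touch and it survives as before. If it is taken at $\xi_j$, then $l-3\ge U_j$. The old condition (c) for $m=l-2$ gives $M_{r,s(l)}(\xi_j)=0$, so the entry in question has not changed.
\end{proof}

\subsection{The implication $D\Rightarrow C$}
\begin{lemma}
Every matrix in normal form is admissible.
\end{lemma}
\begin{proof}
Put $e_m=1$ if $m\in S$ is not a peak. At a peak put $e_m=2$ if $N_m\ne0$, and $e_m=3$ if $N_m=0$. Put $w_m=\tau^{e_{m+1}-1}\xi_j$ for the edges of the $j$th piece and $w_m=0$ for the cuts. As peaks are not consecutive, this defines a module $T$. By \eqref{pq}, the summands of $F$ and $G$ live on the intervals $[u_j,V_j]$ and $[U_j,v_j]$ respectively, with action $\xi_j$. Moreover $\omega_m=\xi_j\wedge\xi_{j+1}$ at a peak $m=V_j$ with $N_m\ne0$, and all other $\omega_m$ are zero. The marking defines surjections $\lambda,\mu$, and (a), (b) give \eqref{adm1}.

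We claim that $\Ext^1_A(F,G(-3))$ is spanned by the following cocycles: the $\eta(m,\xi_j)$ with $m\in[U_j,V_j]$ inner, and the $\eta(m,\xi)$ with $m$ a peak or a gap and $\xi$ arbitrary. Let $\eta$ be any cocycle. Since $q_{U_j-1}=0$, equation \eqref{cocycle} shows inductively that $\eta_m$ is a multiple of $\xi_j$ for $U_j<m<V_j$. It remains to consider the endpoints of a cut $m=V_j$. There \eqref{cocycle} reads $\eta_m\wedge\xi_j=\eta_{m+1}\wedge\xi_{j+1}$, so $\eta_m$ lies in the span of $\xi_j$ and $\xi_{j+1}$. The coboundary of a map $F_{m+2}\to G_{m-1}$ changes $(\eta_m,\eta_{m+1})$ by a multiple of $(\xi_{j+1},-\xi_j)$. So we may assume that $\eta_m$ is a multiple of $\xi_j$, and then $\eta_{m+1}$ is a multiple of $\xi_{j+1}$. The claim follows.

If $m$ is not a peak, both sides of \eqref{adm2} vanish on these cocycles, by (c) and \eqref{eval}. At a peak $m=V_j$ the linear form $N_m$ vanishes at $\xi_j$ and $\xi_{j+1}$. By the choice of $e_m$, it agrees with $\xi\mapsto\omega_m\wedge\xi$ up to a non-zero factor. Rescaling $\mu$ on the column $s_j$ gives \eqref{adm2} at this peak and affects no other peak.
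\end{proof}

\section{The equivalence $D\Leftrightarrow E$}
Fix an allowed subdivision and a minimal marking. We identify $R_l$ and $C_l$ with the sets of unmarked rows and columns of degree $l$.

\subsection{The Jacobian matrix}\label{jac}
In view of \eqref{far}, conditions (a)--(c) amount to the following independent linear equations on $M$.
\begin{itemize}
\item[(i)] $M_{r_js}(\xi_j)=0$ for $s\in C[u_j+1,V_j]$.
\item[(ii)] $M_{rs_j}(\xi_j)=0$ for $r\in R[U_j+3,v_j+2]$.
\item[(iii)] $M_{r_js_j}(\xi_j)=0$ if $V_j\ge U_j+2$.
\item[(iv)] If $U_{j+1}\le V_j+1$, then $M_{r_{j+1}s_j}$ vanishes at $\xi_j$ and at $\xi_{j+1}$. If $U_{j+1}=V_j+2$, then this linear form is zero.
\end{itemize}
In the last case, when $\xi_j\ne\xi_{j+1}$, we write the condition as vanishing at $\xi_j$, at $\xi_{j+1}$ and at a third point off their line. The equations then correspond, in order, to the sets of the list.

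The solutions form a vector bundle $\mathcal W$ over an open subset of $(\PP^2)^\nu$. Condition D for our subdivision says that
\[
\Theta:\mathcal G\times\mathcal W\to\Hom(E_1,E_0)
\]
is dominant. Take $(\xi,M)\in\mathcal W$ with $\xi_j\ne\xi_{j+1}$ for all $j$. The differential of $\Theta$ at $(1,\xi,M)$ is onto exactly when the left hand sides of (i)--(iv) can be varied arbitrarily by infinitesimal row operations, column operations and motions of the points.

Adding $g$ times row $r'$ to row $r$ changes $M_{rs}(\xi)$ by $g(\xi)M_{r's}(\xi)$. By (b), we have $M_{r's_j}(\xi_j)=0$ whenever $\deg r'\ge U_j+3$. So the operation has no effect if $r$ is unmarked. Let $r=r_j$. There is again no effect if $r'=r_j$, or if $\deg r'>V_j$; for (iv) note that $v_{j-1}+3\le V_j+1$. This leaves $r'\in R[u_j,V_j]$. If $\deg r'=u_j$, then $g$ is a scalar. If $\deg r'>u_j$, then only equations at $\xi_j$ are affected, because $u_j\ge U_{j-1}+2$ and because $\deg s_{j-1}=u_j+1$ at a gap. In both cases only $g(\xi_j)$ matters. Columns are treated symmetrically.

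We obtain a Jacobian matrix $\mathbf J$ whose rows are the equations. Its columns, which we call \emph{variables}, are the elements of the sets
\[
R[u_j,V_j]\cup C[U_j+3,v_j+3]\cup P_j,
\]
where $P_j$ is a basis of the tangent space at $\xi_j$. We say that these variables \emph{belong to the piece $j$}. The non-zero entries in the row of an equation $M_{rs}(\xi)=0$ are of three kinds:
\begin{itemize}
\item $M_{r's}(\xi)$ for $r'\in R[u_j,V_j]$, if $r=r_j$;
\item $M_{rs'}(\xi)$ for $s'\in C[U_j+3,v_j+3]$, if $s=s_j$;
\item the derivatives of $M_{rs}$ along $P_j$, if the equation is taken at $\xi_j$.
\end{itemize}
Discard the entries which vanish for degree reasons or by (ii), and the derivatives of the zero form at a gap. The variables which remain are exactly the elements of the corresponding set of the list.

\subsection{The implication $D\Rightarrow E$}
Assume that $\Theta$ is dominant. In characteristic zero, generic smoothness and equivariance show that the rows of $\mathbf J$ are independent at some point. A non-zero term of a non-zero maximal minor is then a system of distinct representatives.

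The case of characteristic $p$ reduces to this one. Indeed $\Theta$ is defined over $\ZZ$, and its source is smooth over $\ZZ$. If it were not dominant in characteristic zero, a primitive integer polynomial would pull back to zero. Its reduction modulo $p$ would be a non-zero polynomial vanishing on the image.

\subsection{The implication $E\Rightarrow D$}
The entries of $\mathbf J$ are not independent, so we have to exclude cancellation in its minors. Let $\xi_j$, for $j\in\ZZ$, run cyclically through the three coordinate points. Use $\xi_{j+2}$ as the third point in (iv), and let $P_j$ consist of the directions towards $\xi_{j-1}$ and $\xi_{j+1}$. Each equation now says that one coefficient of one entry of $M$ is zero. The other coefficients are coordinates on the fibre of $\mathcal W$, and each entry of $\mathbf J$ is zero or one of these coordinates. Join an equation to a variable by an \emph{arc} if the entry is non-zero, and label the arc by that coordinate.

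Every equation is joined to all elements of its set, with one exception. At a peak, the linear form in (iv) has zero derivative along the line through its two points, so each of the two equations loses one direction. If both ends of the $j$th piece are peaks, the two equations at $\xi_j$ lose different directions. Hence, after interchanging the two elements of some of the $P_j$, a system of distinct representatives is a matching in our graph. We show that the corresponding maximal minor is a non-zero polynomial.

Give the coordinates real weights which are linearly independent over $\QQ$. It suffices to show that only one perfect matching for this minor has maximal weight, since its monomial then has coefficient $\pm1$. Suppose that there are two, and choose a cycle in their symmetric difference. Its two alternating halves have the same weight, for otherwise exchanging them would improve one of the matchings. So every label on the cycle occurs on it at least twice.

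We list the ways in which a coefficient of $M_{rs}$ can label more than one arc.
\begin{enumerate}
\item \emph{Both $r$ and $s$ are unmarked.} There are at most two arcs. One joins an equation (i) in position $(r_j,s)$ to $r$, and the other joins an equation (ii) in position $(r,s_i)$ to $s$. If both exist, then $i\in\{j-1,j\}$ by \eqref{far}. The labels $M_{rs}(\xi_j)$ and $M_{rs}(\xi_i)$ agree only if $i=j$.
\item \emph{Exactly one is marked}, say $r=r_j$. The arcs to $s$ carry values at distinct points, and the arcs to $P_j$ carry distinct derivatives. So a repeated label lies on one arc of each kind. An arc to $P_j$ exists only if $M_{rs}(\xi_j)=0$ is an equation. Hence the arc to $s$ starts from an equation (iv) in position $(r_j,s_{j-1})$, taken at a point other than $\xi_j$, and $s$ belongs to the piece $j-1$.
\item \emph{Both are marked.} Only derivatives occur. A repeated label comes from $M_{r_{j+1}s_j}$. It lies on an arc from the equation at $\xi_j$ to $P_j$ and on an arc from the equation at $\xi_{j+1}$ to $P_{j+1}$.
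\end{enumerate}
Thus, if an equation is joined to two different pieces by arcs with repeated labels, it is the third equation at a gap. There is at most one such equation between consecutive pieces, so a cycle which leaves a piece cannot return to it. Hence all variables of our cycle belong to one piece. In cases (2) and (3) the two arcs end in different pieces, so all labels on the cycle fall under case (1). Such arcs join equations (i) to rows and equations (ii) to columns. Being connected, the cycle contains arcs of only one of these two kinds. Then no label occurs on it twice, which is a contradiction.

So $d\Theta$ is onto at some point, in every characteristic, and $\Theta$ is dominant. This completes the proof of Theorem \ref{thin}.\qed

\appendix
\section{Moving one square}\label{appA}
\begin{proof}[Proof of Corollary \ref{one}]
If $v=u$, the list is empty, and \eqref{ineq} follows from $a_u>0$ and $b_{v+3}>0$. Let $v>u$, and consider first the subdivision with one piece. The sets (i) are nested, so are the sets (ii), and all sets contain $P_1$. The size of $R[u,i]$ minus the number of sets (i) with $l\le i$ is $c_i-c_{u-1}-1$. The size of $C[i'+1,v+3]$ minus the number of sets (ii) with $l>i'$ is $c_{i'}-c_{v+3}-1$. The set (iii) is $R[u,i]\cup C[i'+1,v+3]\cup P_1$ for $i=u+2$ and $i'=v$. So Hall's condition is \eqref{ineq}, with strict last inequality when $i,i'\in[u+2,v]$. Requiring strictness only for $i=i'$ is equivalent.

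It remains to show that other subdivisions give nothing new. There are none if $v=u+1$. Otherwise the hypothesis and \eqref{far} imply that every piece of an allowed subdivision has at least three elements. The sets (iv) then have the form (i) and (ii), for the marked columns and rows. So the list splits into independent lists for the pieces. As above, Hall's condition for the $j$th piece is \eqref{ineq} with $u_j,v_j$ in place of $u,v$. Here $i\in[u_j,V_j]$ and $i'\in[U_j+2,v_j+2]$, with strictness if both lie in $[U_j+2,V_j]$.

Assume these conditions. We show that the first two pieces can be merged, which suffices by induction. Put
\[
L=c_{u_1-1},\quad L'=c_{v_2+3},\quad\rho=c_{V_1}=c_{u_2-1},\quad\rho'=c_{U_2+2}=c_{v_1+3},\quad e=\rho-\rho'.
\]
Taking $i'=V_1$ in the first piece gives $e\ge-1$ and $c_i\ge L-e$ on $[u_1,V_1]$, strictly if $i\ge U_1+2$. In particular $\rho-1\ge L-e$, so the second piece gives $c_i\ge L-e$ on $[u_2,V_2]$ as well. Symmetrically $e\le1$ and $c_{i'}\ge L'+e$ on $[U_1+2,v_2+2]$, strictly on $[U_2+2,V_2]$.

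This gives the inequalities for the merged piece, except for strictness when $V_1<i=i'<U_2+2$. In that case either $i=u_2$ and $c_i>\rho$, or $i=v_1+2$ and $c_i>\rho'$. So strictness holds there too.
\end{proof}

For a pair of length zero with $v>u$, we have $a_{u+2}=b_{v+1}=0$ and $c_l=1$ for $u<l\le v+1$ \cite[\S3.1]{DV}. Given $a_u>0$ and $b_{v+3}>0$, the inequalities \eqref{ineq} reduce to $c_{u-1}+c_{v+3}\le2$ if $v=u+1$, and to $c_{u-1}+c_{v+3}\le1$ if $v\ge u+2$. By \cite[Propositions 3.2.1 and 3.3.3]{DV} we recover Theorem \ref{old}.

\section{Examples}
\begin{example}\label{ex}
In the two pairs below, $S=[u,u+2]$, with $u=6$ and $u=7$ respectively.
\[
\begin{array}{c|l|l|l}
n&s_\varphi&s_\psi&(a_i-b_i)_{u\le i\le u+5}\\\hline
25&1\,2\,3\,4\,5\,4\,2\,2\,1\,1&1\,2\,3\,4\,5\,4\,3\,2\,1&(1,-2,1,-1,1,-1)\\
34&1\,2\,3\,4\,5\,6\,5\,3\,3\,1\,1&1\,2\,3\,4\,5\,6\,5\,4\,3\,1&(1,-2,2,-2,1,-1)
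\end{array}
\]
Both satisfy the dimension and tangent conditions, by the formulas of \cite[\S3]{DV}. For both, the list of the subdivision with one piece contains three copies of $P_1$. The only other subdivision has a peak at $u+1$, and its list is
\[
P_1,\quad P_1,\quad P_2,\quad R_{u+2}\cup C_{u+3}\cup P_1,\quad R_{u+2}\cup C_{u+3}\cup P_2.
\]
For $n=25$ the set $R_{u+2}\cup C_{u+3}$ is empty, so $H_\varphi\not\subset\overline{H_\psi}$. For $n=34$ it has two elements, so $H_\varphi\subset\overline{H_\psi}$.

This last inclusion cannot be obtained with $\tau=0$. Indeed both edges are live, because $a_{u+1}=b_{u+4}=0$. If $\tau=0$, then $p_m=q_m$, so the two edges have the same point, and Lemma \ref{adapt} produces the subdivision with one piece.
\end{example}

\begin{example}\label{kron}
Let the coefficients of $f$ be arbitrary, but assume that $S$ contains no two consecutive integers. Then $x,y,z$ act as zero on $T$, so $\omega_T=0$, and \eqref{adm1} is automatic. By \eqref{adm2}, we have $H_\varphi\subset\overline{H_\psi}$ if and only if the following holds for all $m$. First, $f_m\le\min(a_m,b_{m+3})$. Second, with $a=a_{m+2}$ and $b=b_{m+3}$, a generic $a\times b$ matrix of linear forms has an $f_{m+2}\times f_m$ block of zeros in suitable bases.

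The second condition asks for a subrepresentation of dimension $(f_m,a-f_{m+2})$ in a generic representation of dimension $(b,a)$ of the Kronecker quiver with three arrows. If $a^2+b^2\le3ab$, then by \cite[Proposition 3.4]{Re} it exists if and only if
\[
f_m(b-f_m)+f_{m+2}(a-f_{m+2})\ge3f_mf_{m+2}.
\]
This is linear in the Betti numbers, as in Theorem \ref{linear}, but quadratic in $f$.
\end{example}

\end{document}
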